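\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Residue theorem and $q$-Painlev\'e equation of type $E^{(1)}_8$]
{Residue theorem and $q$-Painlev\'e-Heun correspondence of type $E^{(1)}_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Sasaki, Takagi and Takemura proved that Yamada's linear equation for the $q$-Painlev\'e equation of type $E^{(1)}_8$ becomes the eigenvalue equation of the firstly degenerated Ruijsenaars-van Diejen operator on an exceptional curve of the initial-value space.
We give a short proof, which rests on one application of the residue theorem and the limit of one difference quotient.
\end{abstract}
\maketitle

\section{Introduction}
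The sixth Painlev\'e equation governs the monodromy preserving deformation of a second order linear differential equation, and that linear equation specializes to Heun's equation.
Similar specializations exist for discrete Painlev\'e equations in Sakai's list \cite{Sak}.
Takemura \cite{TakR} studied four successive degenerations of the Ruijsenaars-van Diejen operator, the first two of which go back to van Diejen \cite{vD}, and he related the last three to the $q$-Painlev\'e equations of type $E^{(1)}_7$, $E^{(1)}_6$ and $D^{(1)}_5$.
Noumi, Ruijsenaars and Yamada \cite{NRY} related the non-degenerate operator to the elliptic Painlev\'e equation.

The first degeneration corresponds to the $q$-Painlev\'e equation of type $E^{(1)}_8$ ($q$-$P(E^{(1)}_8)$).
This is the theorem of Sasaki, Takagi and Takemura \cite[Theorems 3.1 and 3.2]{STT}.
They start from Yamada's Lax operator $L_1$ \cite{Y}, which acts on functions of $z$ and depends on the Painlev\'e variables $(f,g)$, and they let $(f,g)$ approach one of the eight points which are blown up in the initial-value space.
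After a gauge transformation, the limit is the eigenvalue equation of the firstly degenerated Ruijsenaars-van Diejen operator, and the direction of approach determines the eigenvalue.

The difficulty lies in the coefficient of $y(z)$ in $L_1y(z)$.
It contains a long quotient which takes the form $0/0$ in the limit.
The proof in \cite{STT} splits the numerator into three parts and expands each to first order.
The limit so obtained has four spurious poles in $z$, and a second calculation, of which the outcome is stated there, removes them and gives the partial fraction expansion.

In this paper we prove the same theorem without either calculation.
We observe that the normalized coefficient of $y(z)$ is minus the sum of four residues of the function
\begin{equation*}
\frac{(t-u_1)\cdots (t-u_8)}{t^3(t^2-h_1)(f-f(t))}\cdot \frac{g-g(h_1/t)}{g-g(t)}\cdot \frac{1}{(t-z/q)(t-h_1/z)}
\end{equation*}
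of an auxiliary variable $t$, where $f(t)=t+h_1/t$ and $g(t)=t+h_2/t$.
Hence it is the sum of the other residues, and these give the desired equation term by term.
The poles $t=0,\infty $ give the polynomial part of the potential, the poles $t=\pm h_1^{1/2}$ give its two fractions, and the zeros of $f-f(t)$ give the eigenvalue.

Note that Lemma \ref{lem:W} below reformulates a cancellation of poles found by Yamada \cite[Proposition 3.1]{Y}, and that the two-point interpolation in its proof was used for the elliptic equation in \cite[section 4]{NRY}.
In \cite{NRY}, only $f$ is specialized, and the potential is identified by comparing residues in $z$.
Writing a divided difference as a sum of residues is a classical device of Hermite \cite{Her}.
Our contribution is to apply the residue theorem in $t$ before any specialization.
The proofs below use only definitions from these papers.

Section \ref{sec:res} contains the definition of $L_1$ and its expression by residues.
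In section \ref{sec:lim}, we take the limit and identify the resulting operator.

\section{Linear $q$-difference equation of $q$-$P(E^{(1)}_8)$ and residue theorem} \label{sec:res}

We adopt the notation of \cite{Y,STT}.
The parameters $q,h_1,h_2,u_1,\dots ,u_8$ are non-zero and are subject to
\begin{equation}
h_1^2h_2^2=qu_1u_2\cdots u_8 . \label{eq:rel}
\end{equation}
The letters $f$ and $g$ without an argument denote the Painlev\'e variables.
Put
\begin{equation*}
U(t)=\prod_{j=1}^8(t-u_j),\quad f(t)=t+\frac{h_1}{t},\quad g(t)=t+\frac{h_2}{t},\quad \overline{f}(t)=t+\frac{h_1}{qt}.
\end{equation*}
Write $g=\xi +\eta $ with $\xi \eta =h_2$, so that $g=g(\xi )=g(\eta )$.
The polynomials $P_n$ and $P_d$ are determined by
\begin{equation}
P_n(g)=\frac{\xi ^{-3}U(\xi )-\eta ^{-3}U(\eta )}{\xi -\eta },\quad
P_d(g)=\frac{\xi ^{5}U(\eta )-\eta ^{5}U(\xi )}{\xi -\eta }, \label{eq:PnPd}
\end{equation}
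and we put
\begin{align*}
& \psi _n(X,f;g)=(X-g)(f-g)-\Bigl(\frac{h_1}{q}-h_2\Bigr)(h_1-h_2)\frac{1}{h_2},\\
& \psi _d(X,f;g)=\Bigl(\frac{qX}{h_1}-\frac{g}{h_2}\Bigr)\Bigl(\frac{f}{h_1}-\frac{g}{h_2}\Bigr)-\Bigl(\frac{q}{h_1}-\frac{1}{h_2}\Bigr)\Bigl(\frac{1}{h_1}-\frac{1}{h_2}\Bigr)h_2,\\
& V(X,f;g)=q\psi _n(X,f;g)P_d(g)-h_1^2h_2^4\psi _d(X,f;g)P_n(g),\\
& \varphi (f,g)=(f-g)\Bigl(\frac{f}{h_1}-\frac{g}{h_2}\Bigr)-(h_1-h_2)\Bigl(\frac{1}{h_1}-\frac{1}{h_2}\Bigr).
\end{align*}
With $T_zy(z)=y(qz)$, Yamada's operator is
\begin{align}
L_1={}& \frac{q^5U(z/q)}{(z^2-h_1q^2)(f-f(z/q))}\Bigl[T_z^{-1}-\frac{g-g(qh_1/z)}{g-g(z/q)}\Bigr] \label{eq:L1}\\
& +\frac{z^8U(h_1/z)}{h_1^4(z^2-h_1)(f-f(z))}\Bigl[T_z-\frac{g-g(z)}{g-g(h_1/z)}\Bigr] \nonumber \\
& +\frac{(h_1-h_2)z^2(z^2-qh_1)V(\overline{f}(z/q),f;g)}{qh_1^3h_2^3\,g\,\varphi (f,g)(g-g(h_1/z))(g-g(z/q))}. \nonumber
\end{align}
Its coefficients are regarded as rational functions of $z$, $f$ and $g$.

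To display the symmetry between the first two lines, set
\begin{gather*}
a=\frac{z}{q},\quad b=\frac{h_1}{z},\quad X=a+b,\quad D(t)=(t-a)(t-b)=t(\overline{f}(t)-X),\\
A(t)=\frac{U(t)}{t^3(t^2-h_1)(f-f(t))},\quad R(t)=A(t)\,\frac{g-g(h_1/t)}{g-g(t)}.
\end{gather*}
The factors in front of the two brackets in Eq.~(\ref{eq:L1}) are $z^3A(a)$ and $-z^3A(b)$.
Since $z^2-qh_1=qz(a-b)$ and $\overline{f}(z/q)=X$, we have
\begin{align}
& \frac{L_1}{z^3(a-b)}=\frac{A(a)T_z^{-1}-A(b)T_z}{a-b}-\frac{R(a)-R(b)}{a-b}+W, \label{eq:L1ab}\\
& W=\frac{(h_1-h_2)V(X,f;g)}{h_1^3h_2^3\,g\,\varphi (f,g)(g-g(a))(g-g(b))}. \nonumber
\end{align}
The middle term is minus the sum of the residues of $R(t)/D(t)$ at $t=a,b$.
We show that $W$ comes from the poles $t=\xi ,\eta $ in the same way.

Write $f=f(\lambda )$.
The formulas in the rest of this section are identities of rational functions of $z,\lambda ,\xi ,h_1^{1/2},h_2,u_1,\dots ,u_8$, with $q$ given by Eq.~(\ref{eq:rel}).
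In proving them we may therefore assume that these variables are generic.
From
\begin{equation}
g-g(t)=-\frac{(t-\xi )(t-\eta )}{t},\quad g(t)-g(h_1/t)=\frac{(h_1-h_2)(t^2-h_1)}{h_1t}, \label{eq:gg}
\end{equation}
the residue of $R(t)$ at $t=\xi $ is
\begin{equation*}
r_{\xi }=-\frac{(h_1-h_2)U(\xi )}{h_1\xi ^3(\xi -\eta )(f-f(\xi ))},
\end{equation*}
and the residue $r_{\eta }$ at $t=\eta $ is obtained by exchanging $\xi $ and $\eta $.

\begin{lemma} \label{lem:W}
We have $W=-r_{\xi }/D(\xi )-r_{\eta }/D(\eta )$.
\end{lemma}
\begin{proof}
For $t=\xi ,\eta $ and any $h\neq 0$, we have
\begin{equation}
\Bigl(t+\frac{h}{t}\Bigr)-g=\frac{h-h_2}{t},\quad \frac{1}{h}\Bigl(t+\frac{h}{t}\Bigr)-\frac{g}{h_2}=\Bigl(\frac{1}{h}-\frac{1}{h_2}\Bigr)t. \label{eq:h}
\end{equation}
The case $h=h_1$ shows that $\varphi (f,g)=(f-f(\xi ))(f-f(\eta ))/h_1$.
Moreover $(g-g(a))(g-g(b))=qD(\xi )D(\eta )/h_1$ by Eq.~(\ref{eq:gg}).
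Thus the claim is
\begin{equation}
\frac{(h_1-h_2)V(X,f;g)}{qh_1h_2^3\,g\,(f-f(\xi ))(f-f(\eta ))}=-r_{\xi }D(\eta )-r_{\eta }D(\xi ). \label{eq:lin}
\end{equation}
Both sides are of degree at most one in $X$, so it is enough to compare them at $X=\overline{f}(\xi )$ and $X=\overline{f}(\eta )$.
By symmetry we may take $X=\overline{f}(\xi )$.
Then Eq.~(\ref{eq:h}) for $(t,h)=(\xi ,h_1/q)$ and $(\eta ,h_1)$ gives
\begin{equation*}
\psi _n=\frac{h_1-qh_2}{q\xi }(f-f(\eta )),\quad \psi _d=-\frac{q\xi ^2}{h_1^2h_2}\psi _n .
\end{equation*}
Hence $V=q\psi _n\{P_d(g)+\xi ^5\eta ^3P_n(g)\}=q\psi _n\,\eta ^3g\,U(\xi )$ by Eq.~(\ref{eq:PnPd}).
We also have $D(\xi )=0$ and $D(\eta )=(\xi -\eta )(h_1-qh_2)/(q\xi )$.
Therefore both sides of Eq.~(\ref{eq:lin}) are equal to
$(h_1-h_2)(h_1-qh_2)U(\xi )/\{qh_1\xi ^4(f-f(\xi ))\}$.
\end{proof}

\begin{prop} \label{prop:L1}
For $f=f(\lambda )$, we have
\begin{align}
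\frac{L_1}{z^3(a-b)}={}& \frac{A(a)T_z^{-1}-A(b)T_z}{a-b}+\frac{h_2}{h_1}\Bigl\{(q+1)X+2f-\sum_{j=1}^8f(u_j)\Bigr\} \label{eq:main}\\
& +\sum_{s=\pm h_1^{1/2}}\frac{U(s)}{2h_1^2(f-2s)D(s)} \nonumber \\
& -\sum_{t=\lambda ,\,h_1/\lambda }\frac{U(t)}{t(t^2-h_1)^2D(t)}\,\frac{g-g(h_1/t)}{g-g(t)}. \nonumber
\end{align}
\end{prop}
\begin{proof}
By Lemma \ref{lem:W}, the last two terms of Eq.~(\ref{eq:L1ab}) add up to minus the sum of the residues of $R(t)\,dt/D(t)$ at $t=a,b,\xi ,\eta $.
By the residue theorem, this is the sum of the residues at $t=\pm h_1^{1/2},\lambda ,h_1/\lambda ,0,\infty $.
The first four of these poles are simple, and they give the two sums in the second and third lines of Eq.~(\ref{eq:main}); here we use $h_1/s=s$ and $f'(t)=(t^2-h_1)/t^2$.
At $t=\infty $ and $t=0$, we multiply the two leading terms of the factors of $R(t)/D(t)$ and obtain respectively
\begin{align*}
& \frac{R(t)}{D(t)}=-\frac{h_2}{h_1}\Bigl\{1+\Bigl(X+f+g-\frac{h_1}{h_2}g-\sum_{j=1}^8u_j\Bigr)\frac{1}{t}+O(t^{-2})\Bigr\},\\
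& \frac{R(t)}{D(t)}=\frac{h_2}{t^2}\Bigl\{1+\Bigl(qX+f-g+\frac{h_1}{h_2}g-\sum_{j=1}^8\frac{h_1}{u_j}\Bigr)\frac{t}{h_1}+O(t^2)\Bigr\},
\end{align*}
where the coefficient $qU(0)/(h_1^2h_2)$ of $t^{-2}$ was simplified by Eq.~(\ref{eq:rel}).
The sum of these two residues is the term with braces in Eq.~(\ref{eq:main}).
\end{proof}

\section{Blow-up and firstly degenerated Ruijsenaars-van Diejen operator} \label{sec:lim}

We approach the point $(f,g)=(f(u_1),g(u_1))$ along the curve
\begin{equation}
f=f(u_1+\varepsilon c_1),\quad g=g(u_1+\varepsilon c_2),\quad \varepsilon \to 0, \label{eq:fg}
\end{equation}
under the condition
\begin{equation}
(c_1-c_2)(h_1-h_2)(h_1-u_1^2)(h_2-u_1^2)\neq 0. \label{eq:cond}
\end{equation}
This condition is implicit in \cite{STT}, where the proof divides by this product.
We fix $q^{1/2}$ and $h_1^{1/2}$, and as in \cite{STT} we take $(u_1\cdots u_8)^{1/2}=h_1h_2/q^{1/2}$.

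\begin{theorem}[{\cite[Theorem 3.1]{STT}}] \label{thm:lim}
Let $f$ and $g$ be given by Eq.~(\ref{eq:fg}), and assume Eq.~(\ref{eq:cond}).
In the equation $L_1y(z)=0$, substitute
\begin{equation*}
y(z)=G(z)\tilde{y}(z),\quad G(z)=\frac{(z-qu_1)(u_1z-h_1)}{z},
\end{equation*}
and multiply by $-q/\{u_1h_1z^2(z^2-qh_1)\}$.
As $\varepsilon \to 0$, the coefficients converge, for all but finitely many $z$, to those of
\begin{equation}
B^-(z)\tilde{y}(z/q)+B^+(z)\tilde{y}(qz)+B^0(z)\tilde{y}(z)=\Bigl(C_0\frac{c_2}{c_1-c_2}+C_0'\Bigr)\tilde{y}(z). \label{eq:B}
\end{equation}
Here $C_0'$ is independent of $z$, $c_1$ and $c_2$, and
\begin{align*}
B^-(z)={}& \frac{(z-q^2u_1)\prod_{j=2}^8(z-qu_j)}{q^2h_1z^2(z^2-qh_1)(z^2-q^2h_1)},\\
B^+(z)={}& \frac{q(qu_1z-h_1)\prod_{j=2}^8(u_jz-h_1)}{h_1^5z^2(z^2-qh_1)(z^2-h_1)},\\
B^0(z)={}& -\sum_{s=\pm h_1^{1/2}}\frac{qz(s-qu_1)\prod_{j=2}^8(s-u_j)}{2s^7(z-s)(z-qs)}\\
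& -\frac{q^{3/2}}{h_1}(u_1\cdots u_8)^{1/2}\Bigl[(q+1)\Bigl(\frac{z^2}{(qh_1)^2}+\frac{1}{z^2}\Bigr)\\
& \qquad -\Bigl(\frac{z}{qh_1}+\frac{1}{z}\Bigr)\Bigl\{\frac{qu_1}{h_1}+\frac{1}{qu_1}+\sum_{j=2}^8\Bigl(\frac{u_j}{h_1}+\frac{1}{u_j}\Bigr)\Bigr\}\Bigr],\\
C_0={}& \frac{q(h_2-h_1)\prod_{j=2}^8(u_1-u_j)}{h_1^2u_1(h_1-u_1^2)(h_2-u_1^2)}.
\end{align*}
\end{theorem}

Note that the term $s=-h_1^{1/2}$ of $B^0(z)$ is printed in the arXiv version of \cite{STT} with $h_1^{1/2}$ in place of $h_1^{7/2}$ in the denominator.
This is a misprint, since the proof given there also leads to $h_1^{7/2}$.

\begin{proof}
Put $u=u_1$, $U_7(t)=U(t)/(t-u)$, $\tilde{U}(t)=(t-qu)U_7(t)$ and $\sigma =f(qu)+\sum_{j=2}^8f(u_j)$.
Since $D(s)=-s(z-s)(z-qs)/(qz)$ for $s^2=h_1$, the functions in the statement read
\begin{align}
& B^-=\frac{\tilde{U}(a)}{h_1a^3(a^2-h_1)(a-b)},\quad B^+=\frac{\tilde{U}(b)}{h_1b^3(b^2-h_1)(b-a)}, \label{eq:Bab}\\
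& B^0=\sum_{s=\pm h_1^{1/2}}\frac{\tilde{U}(s)}{2h_1^3D(s)}-\frac{qh_2}{h_1^2}\Bigl\{(q+1)\Bigl(X^2-\frac{2h_1}{q}\Bigr)-\sigma X\Bigr\}. \nonumber
\end{align}
We have to apply Eq.~(\ref{eq:main}), with $\lambda =u+\varepsilon c_1$, to $-G(z)\tilde{y}(z)/(uh_1)$.
The terms without a shift are then multiplied by
\begin{equation}
-\frac{G(z)}{uh_1}=\frac{qD(u)}{uh_1}=-\frac{q}{h_1}(X-\overline{f}(u)). \label{eq:G}
\end{equation}
We go through the four terms of Eq.~(\ref{eq:main}) in order.
In the first three we simply set $f=f(u)$.
We write ``const'' for a quantity independent of $z$, $c_1$ and $c_2$.

(i) The values $G(z/q)$ and $G(qz)$ are those of $(t-qu)(u-h_1/t)$ at $t=a$ and $t=b$, while $f(u)-f(t)=-(t-u)(u-h_1/t)/u$.
Hence the coefficients of $\tilde{y}(z/q)$ and $\tilde{y}(qz)$ tend to $B^-$ and $B^+$.

(ii) Since $f(u)+f(qu)=(q+1)\overline{f}(u)$, the expression in braces becomes $(q+1)(X+\overline{f}(u))-\sigma $.
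By Eq.~(\ref{eq:G}), the second term contributes
\begin{equation*}
-\frac{qh_2}{h_1^2}\{(q+1)X^2-\sigma X\}+\mathrm{const}.
\end{equation*}

(iii) We have $f(u)-2s=(s-u)^2/u$ and $qD(u)=(s-u)(s-qu)+quD(s)/s$.
Hence the summand with index $s$ contributes
\begin{equation*}
\frac{U_7(s)}{2h_1^3(s-u)}\,\frac{qD(u)}{D(s)}=\frac{\tilde{U}(s)}{2h_1^3D(s)}+\mathrm{const}.
\end{equation*}

(iv) By Eq.~(\ref{eq:gg}), $g-g(h_1/\lambda )$ tends to $(h_1-h_2)(u^2-h_1)/(h_1u)\neq 0$, whereas $g-g(\lambda )$ tends to $0$.
Thus the summand $t=h_1/\lambda $ tends to $0$.
The summand $t=\lambda $ contains the only indeterminate form,
\begin{equation*}
\frac{U(\lambda )}{g-g(\lambda )}=\frac{\varepsilon c_1U_7(\lambda )}{g(u+\varepsilon c_2)-g(u+\varepsilon c_1)}\to \frac{c_1}{c_2-c_1}\,\frac{u^2U_7(u)}{u^2-h_2}.
\end{equation*}
Its denominator $D(\lambda )$ tends to $D(u)$ and cancels against Eq.~(\ref{eq:G}), so the last term contributes
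\begin{equation*}
-\frac{q(h_1-h_2)U_7(u)}{h_1^2u(u^2-h_1)(u^2-h_2)}\,\frac{c_1}{c_2-c_1}=-C_0\frac{c_2}{c_1-c_2}-C_0 .
\end{equation*}

The sum of (ii), (iii) and (iv) is $B^0-C_0c_2/(c_1-c_2)+\mathrm{const}$, which proves Eq.~(\ref{eq:B}).
\end{proof}

It remains to recognize the operator in Eq.~(\ref{eq:B}).
The firstly degenerated Ruijsenaars-van Diejen operator is defined in \cite[section 2.2]{TakR} in an additive variable, say $w$, with parameters $a_-,\tilde{h}_1,\dots ,\tilde{h}_8$.
In terms of $x=e^{2\pi iw}$, $q^{1/2}=e^{-\pi a_-}$, $v_j=e^{2\pi i\tilde{h}_j}$ and $(v_1\cdots v_8)^{1/2}=\prod_{j=1}^8e^{\pi i\tilde{h}_j}$, it is
\begin{align*}
& \tilde{A}^{\langle 1\rangle }=\tilde{V}^{\langle 1\rangle }(x)T_x^{-1}+\tilde{V}^{\langle 1\rangle }(1/x)T_x+U^{\langle 1\rangle }(x),\\
& \tilde{V}^{\langle 1\rangle }(x)=\frac{\prod_{j=1}^8(x-q^{1/2}v_j)}{qx^2(x^2-1)(x^2-q)},\\
& U^{\langle 1\rangle }(x)=\sum_{\delta =\pm 1}\frac{\prod_{j=1}^8(1-\delta v_j)}{2(1-\delta q^{-1/2}x)(1-\delta q^{-1/2}/x)}\\
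& \qquad +(v_1\cdots v_8)^{1/2}\Bigl[q^{1/2}\Bigl(x+\frac{1}{x}\Bigr)\sum_{j=1}^8\Bigl(v_j+\frac{1}{v_j}\Bigr)-(q+1)\Bigl(x^2+\frac{1}{x^2}\Bigr)\Bigr].
\end{align*}
We make the identification
\begin{equation}
z=q^{1/2}h_1^{1/2}x,\quad qu_1=h_1^{1/2}v_1,\quad u_j=h_1^{1/2}v_j\quad (j=2,\dots ,8), \label{eq:xv}
\end{equation}
and take $(v_1\cdots v_8)^{1/2}=h_2/h_1$, as Eq.~(\ref{eq:rel}) allows.
Then
\begin{equation*}
a=\frac{h_1^{1/2}x}{q^{1/2}},\quad b=\frac{h_1^{1/2}}{q^{1/2}x},\quad \tilde{U}(t)=\prod_{j=1}^8(t-h_1^{1/2}v_j),\quad \sigma =h_1^{1/2}\sum_{j=1}^8\Bigl(v_j+\frac{1}{v_j}\Bigr),
\end{equation*}
and Eq.~(\ref{eq:Bab}) becomes $B^-=\tilde{V}^{\langle 1\rangle }(x)$, $B^+=\tilde{V}^{\langle 1\rangle }(1/x)$ and $B^0=U^{\langle 1\rangle }(x)$, term by term.
Finally, $c_2/(c_1-c_2)$ takes any given value $c$ at $(c_1,c_2)=(c+1,c)$.
This proves the second statement of Sasaki, Takagi and Takemura.

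\begin{theorem}[{\cite[Theorem 3.2]{STT}}]
Under Eq.~(\ref{eq:xv}) and $Y(x)=\tilde{y}(z)$, Eq.~(\ref{eq:B}) is the eigenvalue equation $\tilde{A}^{\langle 1\rangle }Y(x)=EY(x)$ of the firstly degenerated Ruijsenaars-van Diejen operator, with $E=C_0c_2/(c_1-c_2)+C_0'$.
If $C_0\neq 0$, that is, if $u_1\neq u_j$ for $j=2,\dots ,8$, then every complex number $E$ arises from some direction $(c_1:c_2)$.
\end{theorem}

\begin{thebibliography}{9}
\bibitem{vD}
J.~F. van Diejen, Integrability of difference Calogero-Moser systems, {\it J. Math. Phys.} {\bf 35} (1994), 2983--3004.
\bibitem{Her}
C. Hermite, Sur la formule d'interpolation de Lagrange, {\it J. Reine Angew. Math.} {\bf 84} (1878), 70--79.
\bibitem{NRY}
M. Noumi, S. Ruijsenaars and Y. Yamada, The elliptic Painlev\'e Lax equation vs.\ van Diejen's 8-coupling elliptic Hamiltonian, {\it SIGMA} {\bf 16} (2020), 063, arXiv:1903.09738.
\bibitem{Sak}
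H. Sakai, Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, {\it Comm. Math. Phys.} {\bf 220} (2001), 165--229.
\bibitem{STT}
S. Sasaki, S. Takagi and K. Takemura, $q$-Heun equation and initial-value space of $q$-Painlev\'e equation, arXiv:2110.13860.
\bibitem{TakR}
K. Takemura, Degenerations of Ruijsenaars-van Diejen operator and $q$-Painlev\'e equations, {\it J. Integrable Syst.} {\bf 2} (2017), xyx008, arXiv:1608.07265.
\bibitem{Y}
Y. Yamada, Lax formalism for $q$-Painlev\'e equations with affine Weyl group symmetry of type $E^{(1)}_n$, {\it Int. Math. Res. Not.} {\bf 2011}, 3823--3838, arXiv:1004.1687.
\end{thebibliography}

\end{document}
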